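\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Vol}{\mathcal{V}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{Exact Bounds for Interacting Preformed Cooper Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the noncondensed Cooper pairs of a Fermi gas with zero-range
attraction. At zero momentum and frequency the pairs have an inverse
propagator $r$, a self-energy $\Sigma$ and an interaction strength $V$,
which are usually obtained from truncated equations. Here, we constrain
their exact values. For the balanced gas at any temperature and scattering
length $a$, we prove the flow inequality
$|\partial\Sigma/\partial y|\le 2(CV/r)^{1/2}$, where $y=m/4\pi a$ and
$m^2C$ is Tan's contact. We also prove a positive lower bound on $V$ and an
upper bound on $\Sigma$ in terms of the equation of state, as well as an
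upper bound on the three-pair interaction. In the nondegenerate unitary gas,
with or without a population imbalance, $V$ lies between $0.30$ and $1$
times its bare value, and the three-body solution gives
$\Sigma=-0.158\,n/2|\mu|$ to leading order. The self-energy is thus negative
in this limit, even though the pairs repel each other.
\end{abstract}

\maketitle

\section{Introduction}

In a strongly attractive Fermi gas, pairs are present well above the
temperature at which they condense. Ultracold atoms near a Feshbach
resonance offer a clean setting in which to study them, because the
scattering length can be tuned through the whole crossover from a
Bardeen-Cooper-Schrieffer (BCS) superfluid to a Bose-Einstein condensate of
dimers \cite{Review}. At unitarity the equation of state has been measured
with high precision \cite{Ku}.

The simplest description of the preformed pairs is the
Nozi\`eres-Schmitt-Rink (NSR) theory, in which they do not interact
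\cite{NSR}. It leaves the mean-field relation between the critical
temperature and the chemical potential unchanged, and it can give a
polarization of the wrong sign \cite{Parish}. Gubbels and Stoof therefore
added the pair interaction by means of a Wilsonian renormalization group
(RG) \cite{GS}. They kept two running couplings, the pair chemical
potential and the two-pair interaction. They found a repulsive interaction,
a positive pair self-energy and a critical temperature $T_{\rm c}=0.43\mu$,
and they left the three-pair interaction open.

Pair interactions have also been included in Popov theories
\cite{Pieri,Pisani,Zhang} and in functional RG calculations
\cite{Boettcher}. All these schemes involve a truncation whose error is
unknown at unitarity. Diagrammatic Monte Carlo avoids this problem and gives
the most accurate theoretical equation of state and contact in the normal
phase \cite{VanHoucke,Rossi}. Its results are numerical, however, and do not
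tell us which relations between the pair couplings hold in general.

Two recent theorems make exact statements possible. Rayudu {\it et al.}
proved that the zeros of the partition function of the attractive Hubbard
model in a uniform pairing field are purely imaginary \cite{RMZT}, and Goto
proved that the zero-range gas is stable for all particle numbers
\cite{Goto}. For ferromagnets, a Lee-Yang theorem of this kind is known to
fix the signs of the cumulants of the order parameter \cite{Newman}. In a
ferromagnet one also has the Lebowitz inequality, which controls the flow of
the susceptibility with the coupling \cite{Lebowitz,GJ}. As we will see, its
analogue for Cooper pairs is false.

In this article, we derive a flow inequality that does hold, and which
bounds the change of the exact pair self-energy by the exact pair
interaction. We then bound the self-energy and the interaction by
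thermodynamic quantities. To our knowledge these inequalities are new. The
article is organized as follows. We first define the exact pair vertices.
Next, we develop the Lee-Yang formalism and prove the flow inequality. We
then derive the thermodynamic bounds and treat the nondegenerate limit,
where we calculate the leading self-energy exactly. Two auxiliary results
are proved in the appendix.

\section{Exact vertices for Cooper pairs}

We set $\hbar=k_{\rm B}=1$ and regularize the interaction on a periodic
cubic lattice with spacing $\ell$, volume $\Vol$ and an odd number of sites
per side. The dispersion is $\epsilon_{\bf k}=k^2/2m$ in the Brillouin zone,
$\xi_{\bf k}=\epsilon_{\bf k}-\mu$, and
$\int d{\bf x}=\ell^3\sum_{\bf x}$. Unless stated otherwise, both spin
states have the same chemical potential $\mu$ and $T=1/\beta>0$. With the
pair operator $b({\bf x})=\psi_-({\bf x})\psi_+({\bf x})$ and a real source
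$J$, the Hamiltonian is
\begin{equation}\label{eqH}
H_y(J)=H_0-g\int d{\bf x}\,[b^\dagger({\bf x})+J][b({\bf x})+J],
\end{equation}
where $H_0=\sum_{{\bf k},\sigma}\xi_{\bf k}n_{{\bf k}\sigma}$. The coupling
$g>0$ is related to the scattering length by
\begin{equation}\label{eqg}
\frac1g=\int_{\rm BZ}\frac{d{\bf k}}{(2\pi)^3}\frac{1}{2\epsilon_{\bf k}}-y,
\qquad y=\frac{m}{4\pi a}.
\end{equation}
We define
\begin{equation}
W(J)=\frac{T}{\Vol}\log\Tr e^{-\beta H_y(J)}.
\end{equation}
The pressure is $P=W(0)$. Since $\partial_y=g^2\partial_g$, we have
\begin{equation}
C\equiv\frac{\partial P}{\partial y}=g^2\langle b^\dagger b\rangle>0,
\end{equation}
and $m^2C$ is Tan's contact density \cite{Tan}.

After a Hubbard-Stratonovich transformation to the pairing field $\Delta$,
the source enters the action only through the term $-J(\Delta+\Delta^*)$.
Hence $W$ generates the exact correlation functions of the Cooper pairs at
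zero momentum and frequency. The average field is $\Delta=W'(J)/2$, and the
exact effective potential is
\begin{eqnarray}\label{eqU}
U(\Delta)&=&2J\Delta-W(J)+P\nonumber\\
&=&r\Delta^2+\tfrac12V\Delta^4+\tfrac13V_3\Delta^6+\dots
\end{eqnarray}
Here, $V$ and $V_3$ are the two-pair and three-pair interactions. The
couplings $\mu_\Delta$ and $V_\Delta$ at the end of the RG flow of
Ref.~\cite{GS} are approximations to $-r$ and $V$. The pair susceptibility
is $1/r$, so in the thermodynamic limit $r$ vanishes at the superfluid
transition.

The bare vertices are
\begin{eqnarray}
r^{\rm B}&=&\frac1g-\frac{T}{\Vol}\sum_{n,{\bf k}}
\frac{1}{\omega_n^2+\xi_{\bf k}^2},\\
V^{\rm B}&=&\frac{T}{\Vol}\sum_{n,{\bf k}}
\frac{1}{(\omega_n^2+\xi_{\bf k}^2)^2},
\end{eqnarray}
with $\omega_n$ the fermionic Matsubara frequencies. The exact pair
self-energy is
\begin{equation}
\Sigma=r-r^{\rm B}.
\end{equation}
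NSR theory corresponds to $\Sigma=0$, and $r^{\rm B}=0$ is the Thouless
criterion.

Our general inequalities are proved for every $\ell$ and $\Vol$, and their
constants depend on neither. They therefore remain valid in the
thermodynamic and zero-range limits whenever the quantities in them
converge. We do not prove this convergence. We do show in the appendix that
the pressure stays bounded in these limits.

\section{Lee-Yang formalism}

We introduce independent complex sources for the creation and the
annihilation of pairs,
\begin{equation}
H(u,v)=H_y(0)-\int d{\bf x}\,[u\,b^\dagger({\bf x})+v\,b({\bf x})],
\end{equation}
and in addition two sources at a single point ${\bf x}$,
\begin{equation}\label{eqF}
F=\Tr\!\left\{e^{-\beta H(u,v)}
[1+\alpha b^\dagger({\bf x})][1+\alpha' b({\bf x})]\right\}.
\end{equation}
The property that we need is
\begin{equation}\label{eqLY}
F\neq0\quad\mbox{if}\quad
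{\rm Re}\,u,\ {\rm Re}\,v,\ {\rm Re}\,\alpha,\ {\rm Re}\,\alpha'>0.
\end{equation}
The same holds for $Z=\Tr e^{-\beta H(u,v)}$ when
${\rm Re}\,u,{\rm Re}\,v>0$. This is a multivariate form of the theorem of
Ref.~\cite{RMZT}, and a proof is given in the appendix.

Because the particle number is conserved, $Z$ depends only on $\tau=uv$. It
is a nonconstant entire function of $\tau$ of order at most $1/2$. Setting
$u=v$ shows that its zeros lie at negative values $\tau=-\tau_j$. By
Hadamard's factorization theorem,
\begin{equation}\label{eqw}
w(\tau)\equiv\frac{T}{\Vol}\log Z
=P+\frac{T}{\Vol}\sum_j\log\left(1+\frac{\tau}{\tau_j}\right).
\end{equation}
In particular, $w'(0)>0$ and $w''(0)<0$.

From Eq.~(\ref{eqH}) we have $W(J)=w(g^2J^2)+gJ^2$, so that
\begin{equation}\label{eqS}
\frac{\Delta}{J}=\frac{dW}{d(J^2)}=\int\frac{d\rho(t)}{1+J^2t}.
\end{equation}
The positive measure $\rho$ has a weight $g$ at $t=0$ and a weight
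$Tt_j/\Vol$ at each point $t_j=g^2/\tau_j$. Let $M_i$ be its $i$th moment.
Inserting Eq.~(\ref{eqS}) in $dU/d(\Delta^2)=J/\Delta$ and expanding in
powers of $\Delta^2$ gives
\begin{eqnarray}
r&=&1/M_0,\qquad V=M_1r^4,\label{eqmom}\\
V_3&=&2V^2/r-r^7(M_0M_2-M_1^2).
\end{eqnarray}
Since $M_1>0$ and $M_1^2\le M_0M_2$, we find
\begin{equation}\label{eqsign}
V>0,\qquad V_3\le 2V^2/r.
\end{equation}
Moreover, both $\Delta$ and $J/\Delta$ increase with $J>0$. Thus $U$ is a
convex function of $\Delta^2$, and $U(\Delta)\ge r\Delta^2$. These steps
carry Newman's argument \cite{Newman} over to the pairing field.

To obtain a flow equation, we use the local sources. Translation invariance
gives $\langle b^\dagger\rangle=vw'$, $\langle b\rangle=uw'$ and
$\langle b^\dagger b\rangle=\partial_gw$ in the presence of $u$ and $v$. We
write the connected part of the last average as
\begin{equation}
D(\tau)=\partial_gw(\tau)-\tau w'(\tau)^2,
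\end{equation}
so that $g^2D(0)=C$. With $\zeta=1/\alpha$ and $\zeta'=1/\alpha'$, the
function $\zeta\zeta'F/Z$ becomes
\begin{equation}
G=[\zeta+vw'(uv)][\zeta'+uw'(uv)]+D(uv).
\end{equation}
It is analytic for small $uv$. By Eq.~(\ref{eqLY}), it has no zero at which
$u$, $v$, $\zeta$ and $\zeta'$ all have positive real parts.

There are, however, zeros on the boundary of this region. From now on,
$w'$, $w''$, $D$ and $D'$ are evaluated at $\tau=0$. For every real
$\lambda\neq0$, the function $G$ vanishes at
\begin{equation}
u=0,\quad v=i,\quad\zeta=i(\lambda-w'),\quad\zeta'=iD/\lambda.
\end{equation}
At this point $\partial_\zeta G=iD/\lambda$ and
$\partial_uG=i(\lambda w'+D'-w''D/\lambda)$. Their ratio,
\begin{equation}
R=\frac{\partial_uG}{\partial_\zeta G}
=\frac{w'\lambda^2+D'\lambda+|w''|D}{D},
\end{equation}
is real.

Suppose that $R<0$. For a small $\eta>0$, set $u=\eta$ and add $\eta^2$ to
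both $v$ and $\zeta'$. By the implicit function theorem, $G$ then has a zero
with ${\rm Re}\,\zeta=-R\eta+O(\eta^2)>0$. All four variables now have
positive real parts, which contradicts Eq.~(\ref{eqLY}). Hence $R\ge0$ for
all $\lambda$, and the discriminant of its numerator cannot be positive:
\begin{equation}\label{eqdisc}
D'^2\le4\,w'|w''|D.
\end{equation}
The idea of extracting inequalities from boundary zeros is taken from the
theory of stable polynomials \cite{Branden}.

It remains to express Eq.~(\ref{eqdisc}) in terms of the pair vertices. We
have $M_0=g+g^2w'$ and $M_1=g^4|w''|$, while the definition of $D$ gives
$\partial_gw'=D'+w'^2$. Therefore
\begin{equation}
\frac{\partial M_0}{\partial y}
=g^2\left[1+2gw'+g^2(D'+w'^2)\right]=M_0^2+g^4D'.
\end{equation}
Since $\partial r^{\rm B}/\partial y=-1$, this is the exact flow equation
\begin{equation}
\frac{\partial\Sigma}{\partial y}=-r^2g^4D'.
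\end{equation}
Multiplying Eq.~(\ref{eqdisc}) by $g^8$ and using $g^2w'\le M_0$, we obtain
$(g^4D')^2\le4M_0M_1C$. With Eq.~(\ref{eqmom}) we arrive at our main result,
\begin{equation}\label{eqflow}
\boxed{\ \left|\frac{\partial\Sigma}{\partial y}\right|_{T,\mu}
\le2\sqrt{\frac{CV}{r}}\ }
\end{equation}
Both the bare coupling and the cutoff have dropped out.

\section{Results}

In the RG theory of Ref.~\cite{GS}, the flow of the self-energy is the
product of the pair interaction and the density of pairs.
Equation~(\ref{eqflow}) is an exact counterpart of this relation. The
inverse scattering length is the flow parameter, and the contact takes the
place of the pair density. All vertices with six or more legs, and all
dependence on momentum and frequency, are included. At fixed $\ell$ and
$\Vol$ the self-energy vanishes for $g\to0$, so that
\begin{equation}\label{eqint}
|\Sigma(y)|\le2\int_{-\infty}^ydy'\sqrt{CV/r}.
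\end{equation}
At the transition we have $\Sigma=-r^{\rm B}$. Equation~(\ref{eqint}) thus
limits the violation of the Thouless criterion in terms of the two-pair
interaction.

Next, we show how strong the repulsion has to be. For $0<s<1/g$, let $g'$
be the coupling at $y+s$, so that $1/g'=1/g-s$. Completing a square gives
the operator inequality
\begin{equation}\label{eqsq}
g'b^\dagger b-g(b^\dagger+J)(b+J)\ge-\frac{gg'}{g'-g}J^2=-\frac{J^2}{s}.
\end{equation}
It follows that
\begin{equation}\label{equp}
W(J)-P\le\delta P(s)+J^2/s,
\end{equation}
where $\delta P(s)=P(y+s)-P(y)$ at fixed $T$ and $\mu$. On the other hand,
Jensen's inequality applied to Eq.~(\ref{eqS}) gives
$dW/d(J^2)\ge1/(r+VJ^2/r^2)$, and hence
\begin{equation}\label{eqlow}
W(J)-P\ge\frac{r^2}{V}\log\left(1+\frac{VJ^2}{r^3}\right).
\end{equation}
We combine Eqs.~(\ref{equp}) and (\ref{eqlow}) at the optimal value
$J^2=r^2(s-r)/V$. The result, valid for every $r<s<1/g$, is
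\begin{equation}\label{eqV}
V\ge\frac{r^2\varphi(s/r)}{\delta P(s)},\qquad
\varphi(x)=\log x-1+\frac1x>0.
\end{equation}
Because $\delta P(s)$ stays bounded, the repulsion cannot disappear in the
zero-range limit at any point where $r$ is finite and nonzero.

In mean-field theory the bound is saturated. There,
$\delta P\simeq(s-r)^2/2V$ for $s\downarrow r$, while
$r^2\varphi\simeq(s-r)^2/2$. Close to $T_{\rm c}$, where $r$ is small,
another form is more useful. The pressure is convex and increasing in $g$,
and hence convex in $y$, so $\delta P(s)\le sC(y+s)$. Choosing $s=5r$ gives
\begin{equation}
V\ge0.16\,\frac{r}{C(y+5r)}.
\end{equation}

At unitarity, the bound can also be written in terms of the unitary equation
of state alone. For $0<\theta<1$ and $E>0$, we have
\begin{equation}
H_y(J)\ge\theta H_y(J/\theta)\big|_{\mu=-E}
+(1-\theta)H_y(0)\big|_{\mu=\mu_1},
\end{equation}
with $(1-\theta)\mu_1=\mu+\theta E$. Let
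$s_E=1/g-\Vol^{-1}\sum_{\bf k}1/[2(\epsilon_{\bf k}+E)]$, which is positive
in a large volume. By Eq.~(\ref{eqsq}) with $s=s_E$ and the stability bound
(\ref{eqstab}), the first term is at least $-\Vol J^2/\theta s_E$. The
second term contributes $(1-\theta)P(T/(1-\theta),\mu_1)$ to $W$. So
Eq.~(\ref{equp}), and with it Eq.~(\ref{eqV}), also holds for $s=\theta s_E$
with a modified $\delta P$. In the zero-range limit, scale invariance turns
these into
\begin{eqnarray}
s&=&\theta\,m\sqrt{2mE}/4\pi,\\
\delta P&=&(1-\theta)^{-3/2}P(T,\mu+\theta E)-P(T,\mu).
\end{eqnarray}
The pressure that enters here is the one measured in Ref.~\cite{Ku}.

The equation of state also bounds the self-energy. For any real $\Delta$,
the operator $[g(b+J)-\Delta]^\dagger[g(b+J)-\Delta]$ is positive. So
$H_y(J)$ is bounded above by a quadratic BCS Hamiltonian, which gives
\begin{equation}
W(J)\ge P_{\rm ig}+2J\Delta-\frac{\Delta^2}{g}
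+\frac{T}{\Vol}\sum_{n,{\bf k}}
\log\!\left(1+\frac{\Delta^2}{\omega_n^2+\xi_{\bf k}^2}\right),
\end{equation}
with $P_{\rm ig}$ the pressure of the ideal gas. We use
$\log(1+x)\ge x-x^2/2$ and the convexity of $U$ to find
\begin{equation}\label{eqsand}
r\Delta^2\le U(\Delta)\le P-P_{\rm ig}+r^{\rm B}\Delta^2
+\tfrac12V^{\rm B}\Delta^4.
\end{equation}
Dividing by $\Delta^2$ and minimizing over $\Delta$, we obtain
\begin{equation}\label{eqSig}
\Sigma\le\sqrt{2V^{\rm B}(P-P_{\rm ig})}.
\end{equation}
The right-hand side contains only a one-loop integral and the measured
pressure.

We now turn to the nondegenerate unitary gas, with $\mu=-\kappa^2/2m$ and
$T\ll|\mu|$. Here, we work in the continuum and to leading order in the
fugacity expansion. An imbalance is allowed, provided that both fugacities
$z_\sigma=e^{\beta\mu_\sigma}$ are small, and $\mu$ then denotes the average
chemical potential. At zeroth order the vertices take their vacuum values,
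which depend only on $\mu$. We can thus bound them by letting $T\to0$ in the
balanced gas, where
\begin{equation}
r=r^{\rm B}=\frac{m\kappa}{4\pi},\qquad V^{\rm B}=\frac{m^3}{16\pi\kappa^3}.
\end{equation}
Since $P=P_{\rm ig}=0$, Eq.~(\ref{eqsand}) gives $V\le V^{\rm B}$.

For a lower bound, we take $s\downarrow r$ in Eq.~(\ref{eqV}). The system at
$y+s$ is then a dilute gas of dimers with chemical potential
$\mu_{\rm d}\simeq8\pi\kappa(s-r)/m^2$. As input we use its standard
low-density pressure $\delta P\simeq m\mu_{\rm d}^2/4\pi a_{\rm dd}$ and the
dimer-dimer scattering length $a_{\rm dd}\simeq0.60/\kappa$ \cite{Petrov}.
This gives $V\ge\kappa a_{\rm dd}V^{\rm B}/2$, so that
\begin{equation}\label{eqVwin}
0.30\,V^{\rm B}\le V\le V^{\rm B}.
\end{equation}

The self-energy first appears at first order in $z_\sigma$, where the pair
scatters off a single thermal atom \cite{Leyronas,Sun}. For $T\ll|\mu|$,
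this atom can be taken at rest, with a relative error of order $T/|\mu|$.
The total energy of the three particles is then $2\mu$. Summing the
three-body ladder shows that an atom with momentum ${\bf p}$ and a pair with
momentum $-{\bf p}$ propagate with $(r_0+X)^{-1}$, where \cite{STM}
\begin{eqnarray}
r_0(p)&=&\frac{m}{4\pi}\sqrt{3p^2/4+\kappa^2}-y,\\
X({\bf p},{\bf q})&=&\frac{m}{p^2+q^2+{\bf p}\cdot{\bf q}+\kappa^2}.
\end{eqnarray}
The term without $X$ is disconnected and cancels against the partition
function. The remainder shifts $r$ by $nA(0)$, where $n=n_++n_-$ and
\begin{equation}\label{eqSTM}
A(p)=X({\bf p},{\bf 0})-\int\frac{d{\bf q}}{(2\pi)^3}
\frac{X({\bf p},{\bf q})A(q)}{r_0(q)}.
\end{equation}
The Born term $nX({\bf 0},{\bf 0})=n/2|\mu|$ is the Pauli blocking that is
already contained in $r^{\rm B}$. Hence
$\Sigma=n[A(0)-X({\bf 0},{\bf 0})]$.

At $y=0$, Eq.~(\ref{eqSTM}) is solved by the substitution
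$p=(2\kappa/\sqrt3)\sinh\vartheta$ \cite{MF,GME}. The angular average of $X$
equals $(m/2pq)[L(\vartheta-\vartheta')-L(\vartheta+\vartheta')]$, with
\begin{equation}
L(\vartheta)=\log\frac{2\cosh\vartheta+1}{2\cosh\vartheta-1}.
\end{equation}
We extend $f(\vartheta)=pA(p)$ to an odd function, which then obeys
\begin{equation}
f(\vartheta)=-\frac{\sqrt3m}{2\kappa}L'(\vartheta)
-\frac{2}{\sqrt3\pi}\int_{-\infty}^\infty d\vartheta'
L(\vartheta-\vartheta')f(\vartheta').
\end{equation}
The Fourier transform of the kernel $2L/\sqrt3\pi$ is
\begin{equation}
K(\nu)=\frac{4}{\sqrt3}\frac{\sinh(\pi\nu/6)}{\nu\cosh(\pi\nu/2)}.
\end{equation}
The transform of $f$ is therefore proportional to $\nu K/(1+K)$, and that of
the Born term to $\nu K$. The value $A(0)$ is fixed by $f'(0)$, and
$L''(0)=-4/3$ implies $\int_0^\infty d\nu\,\nu^2K=8/3\sqrt3$. We conclude
that
\begin{equation}\label{eqhighT}
\Sigma=-\gamma\frac{n_++n_-}{2|\mu|},\qquad
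\gamma=\frac{3\sqrt3}{8}\int_0^\infty d\nu\frac{\nu^2K^2}{1+K}.
\end{equation}
The integral is easily done by hand. At $\nu=\frac12,1,\dots,4$ the
integrand equals $0.1108$, $0.1690$, $0.1135$, $0.0551$, $0.0229$, $0.0088$,
$0.0033$ and $0.0012$, and the later points add $0.0007$. The trapezoidal
rule, which converges exponentially for this even analytic function, gives
$\gamma\simeq0.158$.

The exact self-energy is thus negative in this limit. It cancels about
$16\%$ of the Pauli blocking. The self-energy of Ref.~\cite{GS} is
proportional to the density of thermal pairs, and is therefore of second
order in the fugacity. It does not contain this leading term, and the
positive sign found there cannot persist to high temperatures.

Finally, the same calculation tests Eq.~(\ref{eqflow}). Since
$\partial r_0/\partial y=-1$, differentiating Eq.~(\ref{eqSTM}) gives
\begin{equation}
\frac{\partial\Sigma}{\partial y}
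=-n\int\frac{d{\bf q}}{(2\pi)^3}\frac{A(q)^2}{r_0(q)^2}<0.
\end{equation}
The analogue of the Lebowitz inequality would be
$\partial\Sigma/\partial y\ge0$, so it indeed fails. Furthermore, in the
balanced gas this derivative is of first order in the fugacity, while $C$ is
of second order. The power $C^{1/2}$ in Eq.~(\ref{eqflow}) is therefore the
correct one.

\section{Discussion and outlook}

We have obtained exact information on the couplings that govern a gas of
preformed Cooper pairs. In the balanced gas, the flow of the self-energy is
bounded by the pair interaction and the contact, Eq.~(\ref{eqflow}). The
interaction is repulsive, with a minimal strength given by Eq.~(\ref{eqV}).
The self-energy and the three-pair interaction obey Eqs.~(\ref{eqSig}) and
(\ref{eqsign}). These statements involve no truncation and hold at every
temperature and scattering length, so they can serve as checks on RG, Popov
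and Monte Carlo calculations. They confirm the repulsion found in
Ref.~\cite{GS}. Equation~(\ref{eqhighT}) shows, on the other hand, that
repulsion does not imply a positive self-energy.

Our results have two limitations. First, they do not give a value for
$T_{\rm c}$, nor an equation of state that is more accurate than the Monte
Carlo one. An upper bound on $V$ throughout the normal phase, combined with
a bound on $C$, would turn Eq.~(\ref{eqflow}) into a bound on $T_{\rm c}$.
We have such a bound on $V$ only in the nondegenerate limit. Second, for the
imbalanced gas we have only the nondegenerate results (\ref{eqVwin}) and
(\ref{eqhighT}). Some restriction is to be expected here, because $V$
changes sign at a tricritical point \cite{Parish}. It would be interesting
to find out up to which imbalance the repulsion persists, and to extend the
bounds to nonzero momentum, where they would constrain the effective mass of
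the pairs.

\appendix

\section{Auxiliary results}

We first prove Eq.~(\ref{eqLY}). The free-fermion step uses an indefinite
quadratic form, as in Ref.~\cite{RMZT}, and the interaction is added by the
method of Lieb and Sokal \cite{LS}. Let
$d_{\bf x}=\ell^3b({\bf x})=c_{{\bf x}-}c_{{\bf x}+}$, so that
$d_{\bf x}^2=0$. We divide $\beta$ into slices of length $\delta$ and
consider
\begin{equation}\label{eqtrot}
\Tr\Big\{\prod_j\Big[e^{-\delta H_0}\prod_{\bf x}
e^{u_{j{\bf x}}d^\dagger_{\bf x}}e^{v_{j{\bf x}}d_{\bf x}}\Big]
e^{\alpha b^\dagger}e^{\alpha'b}\Big\},
\end{equation}
where ${\rm Re}\,u_{j{\bf x}},{\rm Re}\,v_{j{\bf x}}>0$ and
${\rm Re}\,\alpha,{\rm Re}\,\alpha'\ge0$.

In the Nambu basis $(c_+,c_-^\dagger)$, this trace is a nonzero constant
times $\det(1+\mathcal{M})$. The matrix $\mathcal{M}$ acts on spinors
$(\phi,\chi)$ and is a product of invertible maps of three types,
\begin{eqnarray}
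(\phi,\chi)&\to&(e^{-\delta\xi}\phi,e^{\delta\xi}\chi),\nonumber\\
(\phi,\chi)&\to&(\phi+u\chi,\chi),\\
(\phi,\chi)&\to&(\phi,\chi+v\phi).\nonumber
\end{eqnarray}
Here $\xi$ is real and symmetric, and $u$ and $v$ are diagonal in position.
The first map preserves $Q={\rm Re}\,\phi^\dagger\chi$. The other two
increase $Q$ by $\sum_{\bf x}{\rm Re}\,u_{\bf x}|\chi_{\bf x}|^2$ and
$\sum_{\bf x}{\rm Re}\,v_{\bf x}|\phi_{\bf x}|^2$, respectively. If
$\mathcal{M}$ maps a spinor to minus itself, then $Q$ is unchanged and all
these increments vanish. Within any one slice this forces first $\phi=0$ and
then $\chi=0$. Hence the trace (\ref{eqtrot}) is nonzero.

The interaction is generated by applying $1+\tilde g\,\partial_u\partial_v$,
with $\tilde g=\delta g/\ell^3$, to each pair of variables
$(u_{j{\bf x}},v_{j{\bf x}})$. This operation preserves the absence of
zeros. To see this, we fix the other variables and note that the trace is a
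function $h$ that is affine in $u$ and in $v$. If it has no term $uv$, it is
unchanged. Otherwise $h=h_0[(u+u_0)(v+v_0)+h_1]$ with $h_0\ne0$. We must
have ${\rm Re}\,v_0\ge0$, since otherwise $h$ would have a zero with
${\rm Re}\,u>0$ and $v$ at or near $-v_0$. Therefore
\begin{equation}
(1+\tilde g\,\partial_u\partial_v)h(u,v)
=h\Big(u+\frac{\tilde g}{v+v_0},v\Big)\neq0.
\end{equation}

We now set $u_{j{\bf x}}=\delta u$ and $v_{j{\bf x}}=\delta v$. Each slice
then equals $e^{-\delta H(u,v)}+O(\delta^2)$, so the trace converges locally
uniformly to $F$, or to $Z$ if $\alpha=\alpha'=0$. Neither limit vanishes
identically, and Hurwitz's theorem completes the proof. A chemical potential
difference multiplies $Q$ by a factor in every slice, which is why the
argument requires a balanced gas.

The second result is the stability bound. For any even dispersion
$e_{\bf k}>0$,
\begin{equation}\label{eqstab}
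\sum_{{\bf k},\sigma}e_{\bf k}n_{{\bf k}\sigma}
-g\!\int\! d{\bf x}\,b^\dagger b\ge0
\quad\mbox{if}\quad\frac{g}{\Vol}\sum_{\bf k}\frac{1}{2e_{\bf k}}\le1.
\end{equation}
Goto proved this for the shifted lattice Laplacian \cite{Goto}, and his
argument carries over as follows. Following Lieb \cite{Lieb}, we regard a
state as an operator $\Psi$ on the Fock space of one spin state. The
left-hand side acts as
$\mathcal{H}\Psi=\hat e\Psi+\Psi\hat e
-g\ell^{-3}\sum_{\bf x}n_{\bf x}\Psi n_{\bf x}$, where
$\hat e=\sum_{\bf k}e_{\bf k}n_{\bf k}$. Since $e^{-\mathcal{H}}$ preserves
positivity, there is a ground state $\Psi_0\ge0$, with energy $E_0$.

Let $\Gamma>0$ be the operator that acts as the matrix $\pi=1/2e$ on every
particle. Then
\begin{equation}
\mathcal{H}\Gamma=\Gamma^{1/2}\Big[2\hat e
-\frac{g}{\ell^3}\sum_{\bf x}Y_{\bf x}Y_{\bf x}^\dagger\Big]\Gamma^{1/2},
\end{equation}
with $Y_{\bf x}=c^\dagger(\pi^{-1/2}\delta_{\bf x})\,
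c(\pi^{1/2}\delta_{\bf x})$. The anticommutation relations give
$\sum_{\bf x}Y_{\bf x}Y_{\bf x}^\dagger\le2\pi_{\bf xx}\hat e$, and the
condition in Eq.~(\ref{eqstab}) says that $g\pi_{\bf xx}/\ell^3\le1$. So
$\mathcal{H}\Gamma\ge0$, and
$E_0\Tr(\Gamma\Psi_0)=\Tr(\Psi_0\mathcal{H}\Gamma)\ge0$.

To bound the pressure, we choose
$e_{\bf k}=\epsilon_{\bf k}+E-\eta(E^3\epsilon_{\bf k})^{1/4}$. For
$\Vol\to\infty$ and then $\ell\to0$, the difference between
$\Vol^{-1}\sum_{\bf k}1/2e_{\bf k}$ and the integral in Eq.~(\ref{eqg})
tends to $-c(\eta)m^{3/2}E^{1/2}$. The function $c$ is continuous, with
$c(0)=\sqrt2/4\pi$. For a given $y$, the condition in Eq.~(\ref{eqstab}) is
therefore met by a small $\eta>0$ and a large $E$. Then
$H_y(0)\ge\sum_{{\bf k},\sigma}(\xi_{\bf k}-e_{\bf k})n_{{\bf k}\sigma}$,
and in these limits
\begin{equation}
P\le2T\int\frac{d{\bf k}}{(2\pi)^3}
\log\left[1+e^{\beta[\mu+E-\eta(E^3\epsilon_{\bf k})^{1/4}]}\right]<\infty.
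\end{equation}

\end{document}
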